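\documentclass[11pt]{article}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\renewcommand\O{\mathcal O}
\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\newcommand\Z{\mathbb Z}
\newcommand\CC{\mathbb C}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A short proof of the integrality theorem \\ for Seshadri constants of abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
   Let $E$ be an elliptic curve with complex multiplication. Bauer, Grimm and Schmidt showed that all Seshadri constants on $E\times E$ are integers exactly when $\End(E)$ is the ring of Gaussian or of Eisenstein integers. We give a short proof of both implications, and of their integrality criterion for arbitrary abelian surfaces, from textbook facts alone. The criterion follows from the adjunction formula. The two rings appear because they are the only imaginary quadratic orders with covering radius at most $1/\sqrt2$.
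\end{abstract}


\section{Introduction}

Let $X$ be a complex abelian surface and $L$ an ample line bundle on it. By homogeneity, $L$ has the same \emph{Seshadri constant} at every point, namely
\[
   \eps(L)=\inf_C\frac{L\cdot C}{\mult_0 C}\,,
\]
where $C$ ranges over the irreducible curves containing the origin. This number is always rational \cite{BSz}, and one may ask on which surfaces it is always an integer. Bauer and Schulz \cite{BSch} proved that this is so on $E\times E$ if the elliptic curve $E$ has endomorphism ring $\Z$, $\Z[i]$ or $\Z[\frac12(1+i\sqrt3)]$. Bauer, Grimm and Schmidt \cite{BGS} then found that this list is complete. The purpose of this note is to give a simpler proof of their result:

\begin{introtheorem}[{\cite[Thm.~1]{BGS}}]\label{thm:product}
   For an elliptic curve $E$ with complex multiplication, these two statements are equivalent:
   \begin{itemize}
   \item[\rm(i)] All ample line bundles on $E\times E$ have integral Seshadri constant.
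   \item[\rm(ii)] The ring $\End(E)$ is $\Z[i]$ or $\Z[\frac12(1+i\sqrt3)]$.
   \end{itemize}
\end{introtheorem}

Along the way we reprove their general criterion:

\begin{introtheorem}[{\cite[Thm.~2]{BGS}}]\label{thm:criterion}
   For an abelian surface $X$, these two statements are equivalent:
   \begin{itemize}
   \item[\rm(i)] All ample line bundles on $X$ have integral Seshadri constant.
   \item[\rm(ii)] Each ample line bundle $L$ on $X$ satisfies $\eps(L)=\sqrt{L^2}\in\Z$, or $\eps(L)=L\cdot N$ for some elliptic curve $N\subset X$.
   \end{itemize}
\end{introtheorem}

The original argument has three parts. Theorem~\ref{thm:criterion} is proved in \cite{BGS} by means of Pell divisors, $(-2)$-curves on the Kummer surface, and the parity of symmetric divisors at the sixteen halfperiods. The implication (ii)~$\Rightarrow$~(i) of Theorem~\ref{thm:product} is quoted from \cite{BSch}, where it rests on a numerical description of the elliptic curves on $E\times E$ and on the geometry of numbers. For the converse, \cite{BGS} uses two families of line bundles, a Diophantine lemma to avoid square self-intersections, and ten cases checked individually. Schmidt \cite{Sch} later treated products of isogenous curves without complex multiplication, combining Theorem~\ref{thm:criterion} with the reduction theory of binary quadratic forms; see also his thesis \cite{Sch-thesis}.

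We keep this outline and replace each of the three parts. Theorem~\ref{thm:criterion} comes from one observation: if a non-elliptic curve $C$ of multiplicity $m$ is submaximal, then adjunction places $\eps(\O_X(C))$ strictly between $m-1$ and $m$. Both directions of Theorem~\ref{thm:product} then depend on whether the closed discs of radius $1/\sqrt2$ centered at the points of $\End(E)$ cover the plane. If they do, one division with remainder produces an elliptic curve of small degree. If they do not, an uncovered point yields a line bundle with self-intersection $n(n-1)$ and degree at least $n$ on every elliptic curve. This construction is the same for all orders, maximal or not, and it needs no basis of the N\'eron--Severi group.

Several ingredients are known, and we include their short proofs. The genus bound \eqref{eq:genus} is well known, see \cite[Prop.~3.1]{BF}. That an ample submaximal curve computes its own Seshadri constant is \cite[Prop.~1.2]{BSch}. The idea of deducing integrality from the existence of elliptic curves with $L\cdot N\le\sqrt{L^2}$ is due to Schulz (see \cite[proof of Thm.~4.5]{BSch} and \cite[Prop.~3.1]{Sch}). Finally, the proof of Proposition~\ref{prop:small} is the classical reduction step of Lagrange and Hermite for binary forms.


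\section{Background}

This section collects the standard facts on which the proofs rely. Elliptic curves on an abelian surface $X$ are understood to be smooth. Translation does not change intersection numbers, so we always take them to pass through $0$; they are then subgroups of $X$.

\paragraph{\it Submaximal curves.}
Every ample line bundle $L$ satisfies $\eps(L)\le\sqrt{L^2}$, see \cite[Prop.~5.1.9]{Laz}. We call an irreducible curve $C$ through $0$ \emph{submaximal} if
\[
   \frac{L\cdot C}{\mult_0C}<\sqrt{L^2}
\]
for some ample $L$. If $C$ is elliptic, then the quotient on the left is the positive integer $L\cdot C$.

\paragraph{\it Non-elliptic curves.}
Let $C\subset X$ be a non-elliptic irreducible curve of multiplicity $m\ge1$ at $0$. A morphism from $\mathbb P^1$ to $X$ is constant, and a morphism from an elliptic curve to $X$ is a translate of a homomorphism and so has smooth image. Hence $C$ has geometric genus at least $2$. Its arithmetic genus is therefore at least $2+\frac12m(m-1)$, and adjunction gives
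\begin{equation}\label{eq:genus}
   C^2=2p_a(C)-2\ge m(m-1)+2\,.
\end{equation}
In particular $C^2>0$. As every curve has a translate that meets $C$, the Nakai--Moishezon criterion shows that $\O_X(C)$ is ample.

\paragraph{\it Hermitian forms.}
The first Chern class of a line bundle on $X$ is represented by a unique constant real $(1,1)$-form, or equivalently by a Hermitian form on the universal cover $\CC^2$. The bundle is ample if and only if this Hermitian form is positive definite (see \cite[Chapters~2 and~4]{BL}).


\section{Integrality and elliptic curves}

Theorem~\ref{thm:criterion} is a consequence of part (a) of the following lemma. Part (b) will be used in the next section.

\begin{lemma}\label{lem:key}
   Let $C$ be a non-elliptic submaximal curve on an abelian surface $X$, and let $m=\mult_0C$. Then the ample line bundle $M=\O_X(C)$ satisfies
   \begin{itemize}
   \item[\rm(a)] $m-1<\eps(M)<m$,
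   \item[\rm(b)] $M\cdot N>\sqrt{M^2}$ for every elliptic curve $N\subset X$.
   \end{itemize}
\end{lemma}

\begin{proof}
   Choose an ample $L$ with $L\cdot C<m\sqrt{L^2}$. The Hodge index theorem gives $L^2\,C^2\le(L\cdot C)^2<m^2L^2$. Together with \eqref{eq:genus} this yields
   \begin{equation}\label{eq:squeeze}
      m(m-1)<C^2<m^2\,.
   \end{equation}
   Any irreducible curve $C'\ne C$ through $0$ has $C\cdot C'\ge m\cdot\mult_0C'$, so its Seshadri quotient with respect to $M$ is at least $m$. The quotient of $C$ itself is $C^2/m<m$. Thus $\eps(M)=C^2/m$, and (a) follows from \eqref{eq:squeeze}. Taking $C'=N$ we get $M\cdot N\ge m>\sqrt{M^2}$, which is (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
   Clearly (ii) implies (i). If (i) holds, then every submaximal curve is elliptic by Lemma~\ref{lem:key}(a). Let $L$ be ample. If $\eps(L)=\sqrt{L^2}$, then this number is an integer by (i). Otherwise $\eps(L)<\sqrt{L^2}$, and the infimum defining $\eps(L)$ may be taken over submaximal curves only. It is then an infimum of positive integers $L\cdot N$ with $N$ elliptic, and so it is attained.
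\end{proof}


\section{Self-products with complex multiplication}

We turn to Theorem~\ref{thm:product}. Let $E=\CC/\Lambda$ have complex multiplication, so that $R=\End(E)=\{\sigma\in\CC\mid\sigma\Lambda\subset\Lambda\}$ is an imaginary quadratic order. Here is the property that distinguishes the two rings in the theorem.

\begin{lemma}\label{lem:cover}
   The open set
   \[
      U=\Bigl\{z\in\CC\ \Bigm|\ \min_{\sigma\in R}|\sigma-z|^2>\tfrac12\Bigr\}
   \]
   is empty if and only if $R$ is $\Z[i]$ or $\Z[\frac12(1+i\sqrt3)]$.
\end{lemma}

\begin{proof}
   We have $R=\Z+\Z\cdot\frac12(D+\sqrt D)$, where the discriminant $D$ is negative and congruent to $0$ or $1$ modulo $4$. So $R$ consists of horizontal rows, each a translate of $\Z$, and consecutive rows are $\frac12\sqrt{|D|}$ apart. The two named rings have $D=-4$ and $D=-3$, and all others have $|D|\ge7$.

   If $|D|\le4$, then for each $z\in\CC$ the nearest row contains a point $\sigma$ such that the real and imaginary parts of $\sigma-z$ are at most $\frac12$ in absolute value. Hence $U$ is empty.

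   If $|D|\ge7$, choose $s$ with $\frac12<s<\frac12(\sqrt7-\sqrt2)$, which is possible because $\sqrt7>1+\sqrt2$. The point $\frac12+is$ has distance greater than $1/\sqrt2$ from the row $\Z$ by the first inequality, and from all other rows by the second. So it lies in $U$.
\end{proof}

On $X=E\times E$ we consider the elliptic curves
\[
   F=\{0\}\times E\qquad\text{and}\qquad
   \Gamma_\sigma=\{(x,\sigma x)\mid x\in E\}\quad(\sigma\in R)\,.
\]
To compute their degrees, rescale $\Lambda$ so that $E$ has area $1$; then $\frac i2\,dx\wedge d\bar x$ represents $c_1(\O_E(0))$. For a linear form $\ell$ in the coordinates $x,y$ of $\CC^2$ put $[\ell]=\frac i2\,d\ell\wedge d\bar\ell$. By completing the square, the positive definite Hermitian forms on $\CC^2$ are exactly the forms $a|y-zx|^2+b|x|^2$ with real $a,b>0$ and $z\in\CC$. A line bundle $L$ on $X$ is therefore ample if and only if
\begin{equation}\label{eq:class}
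   c_1(L)=a\,[y-zx]+b\,[x]
\end{equation}
for such $a,b,z$. Integrating this form over $F$ and $\Gamma_\sigma$, and its square $2ab\,[x]\wedge[y]$ over $X$, we find
\begin{equation}\label{eq:numbers}
   L\cdot F=a\,,\qquad L\cdot\Gamma_\sigma=a\,|\sigma-z|^2+b\,,\qquad L^2=2ab\,.
\end{equation}

\begin{proposition}\label{prop:small}
   If $U$ is empty, then for every ample line bundle $L$ on $X$ there is an elliptic curve $N$ with $L\cdot N\le\sqrt{L^2}$.
\end{proposition}

\begin{proof}
   Choose a group automorphism $g$ of $X$ that minimizes the positive integer $L\cdot g(F)$. After replacing $L$ by $g^*L$ we may assume that $g$ is the identity. Write $c_1(L)$ as in \eqref{eq:class}, and pick $\sigma\in R$ with $|\sigma-z|^2\le\frac12$. The automorphism $(x,y)\mapsto(y,x+\sigma y)$ maps $F$ onto $\Gamma_\sigma$, so minimality gives
   \[
      a=L\cdot F\le L\cdot\Gamma_\sigma\le\tfrac12a+b\,.
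   \]
   Hence $a\le2b$, and $(L\cdot F)^2=a^2\le2ab=L^2$.
\end{proof}

In the opposite case we take $z$ in $U$, and $a$ just above $2b$.

\begin{proposition}\label{prop:large}
   If $U$ is not empty, then there are an integer $n\ge2$ and an ample line bundle $L$ on $X$ such that
   \[
      L^2=n(n-1)\qquad\text{and}\qquad L\cdot N\ge n\quad\text{for every elliptic curve }N\subset X\,.
   \]
\end{proposition}

\begin{proof}
   As $U$ is open, it meets the lattice $\frac1qR$ for all large integers $q$. Fix a point $z=\alpha/q\in U$ with $\alpha\in R$ and $q\ge3$ odd, and write $n=q^2=2k+1$. Define homomorphisms $p,\varphi:X\to E$ by
   \[
      p(x,y)=x\,,\qquad\varphi(x,y)=qy-\alpha x\,,
   \]
   and let
   \[
      L=\varphi^*\O_E(0)\otimes p^*\O_E(0)^{\otimes k}\,.
   \]
   Then $c_1(L)=n\,[y-zx]+k\,[x]$. So $L$ is ample, and $L^2=2nk=n(n-1)$ by \eqref{eq:numbers}.

   Let $N$ be an elliptic curve through $0$, and put $d=\deg(p|_N)$, where constant maps have degree $0$. We have to show that the integer
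   \[
      L\cdot N=\deg(\varphi|_N)+kd
   \]
   exceeds $2k$. This is clear if $d\ge3$.
   \begin{itemize}
   \item If $d=0$, then $N=F$ and $L\cdot N=n>2k$.
   \item If $d=1$, then $N$ is a graph $\Gamma_\sigma$. Since $z\in U$, we get $L\cdot N>\frac12n+k>2k$ from \eqref{eq:numbers}.
   \item If $d=2$, then the kernel of $p|_N$ contains a point $(0,y)$ of order two. As $q$ is odd, $\varphi(0,y)=qy=y\ne0$. So $\varphi|_N$ is not constant, and $L\cdot N\ge1+2k$.\qedhere
   \end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
   Suppose that (ii) holds, so that $U$ is empty by Lemma~\ref{lem:cover}. By Proposition~\ref{prop:small}, no ample line bundle has the property in Lemma~\ref{lem:key}(b). Hence all submaximal curves on $X$ are elliptic. Given an ample $L$, the Seshadri quotient of every non-elliptic curve is thus at least $\sqrt{L^2}$, while by Proposition~\ref{prop:small} that of some elliptic curve is at most $\sqrt{L^2}$. So $\eps(L)$ is the least $L$-degree of an elliptic curve, and (i) holds.

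   Suppose that (ii) fails, so that $U$ is not empty. The line bundle $L$ of Proposition~\ref{prop:large} satisfies
   \[
      n-1<\sqrt{L^2}<n\le L\cdot N
   \]
   for every elliptic curve $N$. Thus $\sqrt{L^2}$ is not an integer, and since $\eps(L)\le\sqrt{L^2}$, no elliptic curve computes $\eps(L)$. By Theorem~\ref{thm:criterion}, some ample line bundle on $X$ has a non-integral Seshadri constant.
\end{proof}

\begin{remark}
   The same construction gives the non-integrality statement of \cite[Thm.~1]{Sch}. Let $E_1,E_2$ be isogenous elliptic curves without complex multiplication, and assume that the least degree $\delta$ of an isogeny between them is at least $3$. If both curves are scaled to area $1$, then $\Hom(E_1,E_2)=\Z\tau\subset\CC$ with $|\tau|^2=\delta$, and \eqref{eq:numbers} holds on $E_1\times E_2$ for $\sigma\in\Z\tau$. Take $q=7$ and $\alpha=3\tau$. Then $|\sigma-\alpha/q|^2\ge\frac9{49}\delta>\frac12$ for all $\sigma\in\Z\tau$. With this choice, and with $p$ mapping to $E_1$ and $\varphi$ to $E_2$, the rest of the proof of Proposition~\ref{prop:large} is unchanged. So $E_1\times E_2$ carries a non-integral Seshadri constant by Theorem~\ref{thm:criterion}.
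\end{remark}


\end{document}
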